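\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\begin{document}
\title{Clique subdivisions in graphs with small independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haj\'{o}s conjectured that every $k$-chromatic graph contains a $K_k$-subdivision. To measure how badly this fails, Fox, Lee, and Sudakov studied the largest integer $f(n,\alpha)$ such that every $n$-vertex graph with independence number at most $\alpha$ contains a subdivision of the complete graph of order $f(n,\alpha)$. They proved that $f(n,\alpha)=\Omega(n^{\alpha/(2\alpha-1)})$ for $\alpha<2\log n$, and showed that this is tight when $\alpha=2$ and when $\alpha=\Theta(\log n)$. We show that their exponent is correct for every $\alpha$: throughout this range, their bound is tight up to a factor $O(\sqrt{(\log n)/\alpha})$. We also show that $f(n,3)=\Theta(n^{3/5})$. The main step is a lower bound on the local edge density of Brada\v{c}'s ordered flag graphs which holds uniformly in the dimension.

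\bigskip

AMS Subject Classification: 05C35, 05C55, 05C83

Keywords: Graph subdivision, independence number, Haj\'{o}s' conjecture, locally dense graphs
\end{abstract}

\newpage
\section{Introduction}

For a graph $G$, let $\sigma(G)$ be the largest integer $s$ such that $G$ contains a $K_s$-subdivision. Haj\'{o}s conjectured that $\sigma(G)\ge \chi(G)$ for every graph $G$. Dirac \cite{Di52} verified this when $\chi(G)\le 4$, and Catlin \cite{Ca79} found counterexamples of every chromatic number at least 7. Erd\H{o}s and Fajtlowicz \cite{EF81} showed that almost every $n$-vertex graph satisfies $\chi(G)/\sigma(G)=\Omega(\sqrt n/\log n)$, and conjectured that no graph does worse by more than a constant factor. Their examples have no large independent set, yet every large set of vertices contains too many nonadjacent pairs to be the set of branch vertices of a clique subdivision. Further links between Haj\'{o}s' conjecture and Ramsey theory were found by Thomassen \cite{Th05}.

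Fox, Lee, and Sudakov \cite{FLS13} proved the Erd\H{o}s--Fajtlowicz conjecture by estimating the function
$$f(n,\alpha):=\min\{\sigma(G): |V(G)|=n \mbox{ and } \alpha(G)\le \alpha\},$$
where $\alpha(G)$ is the independence number of $G$. They showed \cite[Theorem 1.2]{FLS13} that there is an absolute constant $c>0$ such that
\begin{equation}\tag{$*$}\label{lower}
f(n,\alpha)\ge c\,n^{\alpha/(2\alpha-1)}\quad\mbox{whenever }\alpha<2\log n.
\end{equation}
They also observed that \eqref{lower} gives the right order of magnitude at the two ends of its range. For $\alpha=2$ this follows from Alon's pseudorandom triangle-free graphs \cite{Al94}, and for $\alpha=\Theta(\log n)$ it follows from random graphs. In between, their upper bound is $O(n^{1/2+c'/\alpha})$ for an absolute constant $c'$, again from random graphs. This left the exponent of $f(n,\alpha)$ undetermined for every fixed $\alpha\ge 3$.

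We show that the exponent in \eqref{lower} is always correct.

\begin{theo}\label{main}
There is an absolute constant $C$ such that, for all integers $n$ and $\alpha$ with $2\le \alpha<2\log n$,
$$f(n,\alpha)\le C\,n^{\frac{\alpha}{2\alpha-1}}\left(\frac{\log n}{\alpha}\right)^{\frac{\alpha-1}{2\alpha-1}}.$$
Moreover, $f(n,3)\le Cn^{3/5}$ for all $n$.
\end{theo}

Thus $f(n,3)=\Theta(n^{3/5})$, and $f(n,\alpha)$ is determined up to a factor $O(\sqrt{(\log n)/\alpha})$ in the whole range of \eqref{lower}. We do not know whether this factor can be removed when $4\le\alpha=o(\log n)$. Since $n/\alpha(G)\le\chi(G)\le n$, it also follows that, for fixed $\alpha$, the maximum of $\chi(G)/\sigma(G)$ over $n$-vertex graphs with $\alpha(G)\le\alpha$ is $n^{(\alpha-1)/(2\alpha-1)+o(1)}$.

To describe the proof we need a definition. Let $H$ be a graph on $N$ vertices. For a probability distribution $\mu$ on $V(H)$, put $e(\mu):=\sum_{uv\in E(H)}\mu(u)\mu(v)$. For $0<\varepsilon\le 1$ and $d>0$, call $H$ {\it $(\varepsilon,d)$-dense} if $e(\mu)\ge d$ whenever $\mu(v)\le 1/(\varepsilon N)$ for all $v\in V(H)$. In such a graph, every set $X$ of at least $\varepsilon N$ vertices spans at least $d|X|^2$ edges.

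The graphs for Theorem~\ref{main} are complements of random samples from $(\varepsilon,d)$-dense $K_{\alpha+1}$-free graphs. For $\alpha=3$, suitable graphs were constructed by Mattheus and Verstraete \cite{MV24}. In general we use the ordered flag graphs with which Brada\v{c} \cite{Br26} proved the Ramsey bound $r(\alpha+1,k)=\Omega(k^{\alpha}/(\log k)^{2\alpha-2})$. (The flag version of the construction is credited in \cite{Br26} to a model at OpenAI. For the planar case see also \cite{KPR10}.)

For fixed $\alpha$, Ramsey bounds can be used directly. By Tur\'{a}n's theorem, an $N$-vertex graph with independence number $k\le N/2$ is $(2k/N,1/(4k))$-dense. Hence Brada\v{c}'s bound and Lemma~\ref{sample} below already give the exponent in Theorem~\ref{main}, with a larger power of $\log n$ which is reduced by the later work in \cite{OA26,Im26}. We instead bound the density of the flag graphs themselves. This gives constants independent of $\alpha$. For fixed $\alpha$, it gives what would follow from $r(\alpha+1,k)=\Omega(k^\alpha/(\log k)^{\alpha-1})$, the largest order permitted by the theorem of Ajtai, Koml\'{o}s, and Szemer\'{e}di \cite{AKS80}.

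In Section 2, we turn locally dense graphs into graphs of prescribed order with no large clique subdivision. In Section 3, we show that the flag graphs are locally dense. The two results are combined in Section 4.

All logarithms are natural unless a base is shown, and $[k]:=\{1,\ldots,k\}$. A {\it measure} on a finite set is a nonnegative function $\mu$ on that set. Its {\it mass} is the sum of its values, and a {\it distribution} is a measure of mass 1. Inequalities involving measures are pointwise. We write $\|\cdot\|$ for the Euclidean norm and the corresponding operator norm. Note that $\|\mu\|^2\le\max_v\mu(v)$ for a distribution $\mu$.

Let $\mu$ be a distribution on a linearly ordered set. To {\it cut $\mu$ into $m$ parts} is to write $\mu=\mu_1+\cdots+\mu_m$, where each $\mu_i$ is a measure of mass $1/m$, and $u\le v$ whenever $i<j$, $\mu_i(u)>0$, and $\mu_j(v)>0$. This is always possible, since the weight of one element may be shared among consecutive parts.


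\section{Sampling a locally dense graph}

We begin with the following result of Mattheus and Verstraete \cite[Theorem 3]{MV24}.

\begin{lem}\label{unital}
For each prime power $q\ge 2^{40}$, there is a $K_4$-free graph on $q^2(q^2-q+1)$ vertices in which every set $X$ of at least $2^{24}q^2$ vertices spans at least $|X|^2/(256q)$ edges.
\end{lem}

We need it for distributions rather than sets.

\begin{lem}\label{unital-dense}
The graph in Lemma~\ref{unital} is $(2^{26}/q^2,\,1/(512q))$-dense.
\end{lem}

\begin{proof}
Let $m=2^{24}q^2$. Every set $X$ of vertices, of any size, spans at least $(|X|^2-m^2)/(256q)$ edges. The graph has at least $q^4/2$ vertices, so it suffices to consider a distribution $\mu\le 1/(2m)$. Form $X$ by including each vertex $v$ independently with probability $2m\mu(v)$. Then $\mathbb{E}|X|^2\ge 4m^2$, and the expected number of edges in $X$ is $4m^2e(\mu)$. Hence $4m^2e(\mu)\ge 3m^2/(256q)$, and so $e(\mu)\ge 1/(512q)$.
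\end{proof}

The graphs of Section 3 may have more than $n$ vertices, so we must sample from them without losing more than a constant factor in the density. The next lemma is a container statement in the spirit of Kleitman and Winston \cite{KW82}. Its proof uses the standard fact that conditioning on a few random variables makes two further ones nearly independent \cite{Mo08,RT12}.

\begin{lem}\label{container}
Let $H$ be an $(\varepsilon,d)$-dense graph on $N\ge 3$ vertices, let $k=\lceil 16(\log N)/d\rceil$, and let $s\ge 2k$ be an integer. Call $(x_1,\ldots,x_s)\in V(H)^s$ {\rm sparse} if $x_ix_j\in E(H)$ for at most $\frac{d}{16}\binom{s}{2}$ pairs $i<j$. Then there is a family $\mathcal{U}$ of subsets of $V(H)$ such that
\begin{itemize}
\item [$(i)$] $|\mathcal{U}|\le 8sN^k\log N$,
\item [$(ii)$] $|U|\le 2\varepsilon N$ for all $U\in\mathcal{U}$, and
\item [$(iii)$] every sparse tuple has at least $s/16$ of its entries in a single member of $\mathcal{U}$.
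\end{itemize}
\end{lem}

\begin{proof}
Say that a set $U$ {\it covers} a tuple if at least $s/16$ entries of the tuple lie in $U$. Let $\mathcal{F}$ be a nonempty set of sparse tuples which is closed under permuting coordinates, and let $(X_1,\ldots,X_s)$ be uniformly distributed on $\mathcal{F}$. We write ${\rm Ent}$ for entropy and $I$ for mutual information. We claim that
\begin{itemize}
\item [(1)] there exists $j$ with $0\le j<k$ such that $I(X_{j+1};X_{j+2}\mid X_1,\ldots,X_j)\le d/16$.
\end{itemize}
For, let $h_j={\rm Ent}(X_{j+1}\mid X_1,\ldots,X_j)$. By the symmetry of $\mathcal{F}$, the mutual information in (1) equals $h_j-h_{j+1}$. These $k$ differences add up to $h_0-h_k\le\log N$, so one of them is at most $(\log N)/k\le d/16$. $\Box$

\medskip

Fix such $j$, and let $Y=(X_1,\ldots,X_j)$. For each possible value $y$ of $Y$, let $\mu_y$ be the distribution of $X_{j+1}$ given $Y=y$. By symmetry, $\mu_y$ is also the distribution of $X_i$ given $Y=y$, for every $i>j$. Then
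\begin{itemize}
\item [(2)] $\mathbb{E}\,e(\mu_Y)\le d/8$.
\end{itemize}
Let $P,Q$ be two distributions on a finite set with finite relative entropy $\Delta=\mathbb{E}_P\log(P/Q)$, and let $F$ be an event. By Jensen's inequality,
$$-P(F)-\Delta=\mathbb{E}_P\log\big(e^{-{\bf 1}_F}Q/P\big)\le\log\big(1-(1-e^{-1})Q(F)\big)\le -Q(F)/2.$$
So $Q(F)/2\le P(F)+\Delta$. Now let $P$ be the distribution of $(X_{j+1},X_{j+2})$ given $Y=y$, let $Q=\mu_y\times\mu_y$, and let $F$ be the set of ordered pairs of adjacent vertices. Then $Q(F)/2=e(\mu_y)$. Averaging over $y$ gives
$$\mathbb{E}\,e(\mu_Y)\le \mathbb{P}\big(X_{j+1}X_{j+2}\in E(H)\big)+I(X_{j+1};X_{j+2}\mid Y).$$
The first term is at most $d/16$ by symmetry and sparseness, and the second is at most $d/16$ by (1). $\Box$

\medskip

Let $U_y=\{v:\mu_y(v)>1/(2\varepsilon N)\}$. There are at most $N^k$ such sets, and each has at most $2\varepsilon N$ elements. Moreover,
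\begin{itemize}
\item [(3)] at least $|\mathcal{F}|/8$ members of $\mathcal{F}$ are covered by some $U_y$.
\end{itemize}
Suppose $\mu_y(U_y)\le 1/2$. Restricting $\mu_y$ to $V(H)\setminus U_y$ and normalizing, we obtain a distribution bounded by $1/(\varepsilon N)$. Hence $e(\mu_y)\ge d/4$. By (2) and Markov's inequality, this happens with probability at most $1/2$; so $\mathbb{E}\,\mu_Y(U_Y)\ge 1/4$.

Thus, the proportion of indices $i>j$ with $X_i\in U_Y$ has expectation at least $1/4$. It is therefore at least $1/8$ with probability at least $1/8$. Since $s-j\ge s/2$, (3) follows. $\Box$

\medskip

The members of $\mathcal{F}$ not covered by any $U_y$ again form a set closed under permuting coordinates. So we may start from the set of all sparse tuples and apply (3) repeatedly. After $r$ rounds at most $(7/8)^rN^s$ tuples remain. Hence the process ends within $8s\log N$ rounds, and we let $\mathcal{U}$ consist of all the sets used.
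\end{proof}

We now bound $f(n,\alpha)$. The counting of subdividing vertices at the end of the proof is the argument used in \cite{EF81,FLS13}.

\begin{lem}\label{sample}
Let $H$ be an $(\varepsilon,d)$-dense $K_{\alpha+1}$-free graph on $N\ge 3$ vertices, and let $n$ be an integer with $nd\ge(\log N)^4$. Then $f(n,\alpha)\le 2^{10}\big(\varepsilon n+\sqrt{n/d}\big)$.
\end{lem}

\begin{proof}
Let $s=\lceil 2^{10}(\varepsilon n+\sqrt{n/d})\rceil$ and $k=\lceil 16(\log N)/d\rceil$. The uniform distribution shows that $d\le 1/2$. Since $\sqrt{n/d}\ge(\log N)^2/d$, we have $s\ge 2^{10}\log N$ and
$$k\log N\le 17(\log N)^2/d\le s/32.$$
In particular, $s\ge 2k$. Let $\mathcal{U}$ be given by Lemma~\ref{container}. Then $|\mathcal{U}|\le 8s^2e^{s/32}<e^{s/16}$.

Choose $v_1,\ldots,v_n\in V(H)$ independently and uniformly, and let $g=\lceil s/16\rceil$. For $U\in\mathcal{U}$, the probability that $v_i\in U$ for at least $g$ indices $i$ is at most
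$$\binom{n}{g}(2\varepsilon)^g\le\left(\frac{32e\varepsilon n}{s}\right)^g\le e^{-s/16}.$$
So we may fix $v_1,\ldots,v_n$ such that, for every $U\in\mathcal{U}$, fewer than $s/16$ indices $i$ satisfy $v_i\in U$.

Let $G$ be the graph on $[n]$ in which distinct $i,j$ are adjacent if and only if $v_iv_j\notin E(H)$. An independent set in $G$ gives a clique of the same size in $H$; so $\alpha(G)\le\alpha$.

Suppose $G$ contains a $K_s$-subdivision, with branch vertices $i_1,\ldots,i_s$. Any two nonadjacent branch vertices are joined by a path with an internal vertex, and these paths are internally disjoint. Hence at most $n$ pairs of branch vertices are nonadjacent. Since $n\le 2^{-20}ds^2\le\frac{d}{16}\binom{s}{2}$, the tuple $(v_{i_1},\ldots,v_{i_s})$ is sparse. Now $(iii)$ of Lemma~\ref{container} contradicts the choice of $v_1,\ldots,v_n$. Therefore $\sigma(G)\le s-1$.
\end{proof}


\section{Counting edges between flags}

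In this section we construct $K_{t+1}$-free graphs which are $(\varepsilon,d)$-dense with $\varepsilon=(O(1)/q)^{t-1}$ and $d=\Omega(1/(q\log q))$. There are three steps. We first give conditions under which two distributions on flags are joined by many arcs. We then break any well spread distribution into pieces, each with a numerical scale, so that pieces of similar scale satisfy those conditions. Finally, we apply the pigeonhole principle to the scales.

Throughout, $t\ge 2$ is an integer and $q>2^{24}$ is a prime power. Let $\mathcal{P}$ be the set of 1-dimensional subspaces of $\mathbb{F}_q^{t+1}$, and write $a\perp b$ if $a,b\in\mathcal{P}$ are orthogonal under the standard bilinear form. A {\it flag} is a pair $(a,b)\in\mathcal{P}^2$ with $a\perp b$, and $\Phi$ is the set of all flags. So
$$q^t\le|\mathcal{P}|\le 2q^t\quad\mbox{and}\quad q^{2t-1}\le|\Phi|\le 4q^{2t-1}.$$
Following \cite{Br26}, we put an {\it arc} from the flag $(a,b)$ to the flag $(a',b')$ if $a\perp b'$ and $a'\not\perp b$. No flag has an arc to itself.

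For measures $\varphi,\psi$ on $\Phi$, let $D(\varphi,\psi)$ be the sum of $\varphi(\omega)\psi(\omega')$ over all arcs from $\omega$ to $\omega'$. Let $\pi_1\varphi$ and $\pi_2\varphi$ be the marginals of $\varphi$ on the first and second coordinates. We fix the parameters
$$\lambda=q^{(t-1)/2},\quad m=10t,\quad \rho=2^t,\quad \theta=\frac{1}{64m^2\rho q^{t+1}},\quad w=\frac{1}{144m^3\rho q^t}.$$

The following eigenvalue computation is well known; see \cite{AK97}.

\begin{lem}\label{norm}
Let $R$ be the $\mathcal{P}\times\mathcal{P}$ matrix with $R(a,b)={\bf 1}_{a\perp b}-1/q$. Then $\|R\|\le\lambda$. In particular, for $A,B\subseteq\mathcal{P}$, the number of flags in $A\times B$ is at most $|A||B|/q+\lambda\sqrt{|A||B|}$.
\end{lem}

\begin{proof}
Each element of $\mathcal{P}$ is orthogonal to $(q^t-1)/(q-1)$ elements, and any two distinct elements are both orthogonal to $(q^{t-1}-1)/(q-1)$ elements. So the square of the symmetric matrix $({\bf 1}_{a\perp b})$ is $q^{t-1}$ times the identity plus a constant matrix. Hence $R$ has eigenvalues $\pm\lambda$ on the space of vectors with sum zero. The all-ones vector is an eigenvector of $R$ with eigenvalue $-1/q$. Thus $\|R\|\le\lambda$. The second assertion follows by evaluating $R$ on the indicator vectors of $A$ and $B$.
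\end{proof}

To count arcs, we must discard the pairs of flags with both $a\perp b'$ and $a'\perp b$. We do this with the tensor square of $R$. A tensor product estimate for flags is also used in \cite{Im26}.

\begin{lem}\label{arcs}
Let $\varphi,\psi$ be distributions on $\Phi$ such that
\begin{itemize}
\item [$(a)$] $\|\pi_1\varphi\|\,\|\pi_2\psi\|\le 1/(4q\lambda)$,
\item [$(b)$] $\|\pi_2\varphi\|\,\|\pi_1\psi\|\le 1/(4\lambda)$, and
\item [$(c)$] $\|\varphi\|\,\|\psi\|\le 1/(16q\lambda^2)$.
\end{itemize}
Then $D(\varphi,\psi)\ge 1/(4q)$.
\end{lem}

\begin{proof}
Choose $(a,b)$ and $(a',b')$ independently according to $\varphi$ and $\psi$, respectively. Let $x=\mathbb{P}(a\perp b')$, $y=\mathbb{P}(a'\perp b)$, and $z=\mathbb{P}(a\perp b' \mbox{ and } a'\perp b)$. So $D(\varphi,\psi)=x-z$. By Lemma~\ref{norm}, $(a)$ gives $x\ge 3/(4q)$ and $(b)$ gives $y-1/q\le 1/4$.

Extend $\varphi$ and $\psi$ by zero to $\mathcal{P}^2$, and let $\psi^*(b',a')=\psi(a',b')$. Since $\|R\otimes R\|\le\lambda^2$, it follows from $(c)$ that
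$$z-\frac{x}{q}-\frac{y}{q}+\frac{1}{q^2}=\mathbb{E}\big[R(a,b')R(b,a')\big]=\varphi^{\mathsf T}(R\otimes R)\psi^*\le\frac{1}{16q}.$$
Hence $z\le x/q+5/(16q)$, and
$$x-z\ge\left(1-\frac1q\right)\frac{3}{4q}-\frac{5}{16q}\ge\frac{1}{4q}.$$
\end{proof}

A distribution on flags may be well spread although both of its marginals have large norm. The next lemma splits off pieces whose two marginals are controlled by a single number.

\begin{lem}\label{scales}
Let $\nu$ be a distribution on $\Phi$ with $\nu\le w$. Then there exist measures $\varphi_j,\psi_j$ on $\Phi$ and numbers $z_j\in[q^{-2t},1]$, for $j\in[m/2]$, such that
\begin{itemize}
\item [$(i)$] $\sum_j\varphi_j\le\nu$ and $\sum_j\psi_j\le\nu$,
\item [$(ii)$] each $\varphi_j$ and each $\psi_j$ has mass at least $1/(2m)$,
\item [$(iii)$] $\pi_1\varphi_j\le z_j$ and $\pi_2\varphi_j\le q\theta/z_j$, and
\item [$(iv)$] $\pi_1\psi_j\le qz_j$ and $\pi_2\psi_j\le\theta/z_j$.
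\end{itemize}
\end{lem}

\begin{proof}
Order the flags $(a,b)$ so that $\pi_1\nu(a)$ is nondecreasing, and cut $\nu$ into $m$ parts $\nu_1,\ldots,\nu_m$. Let $x_h$ be the maximum of $\pi_1\nu(a)$ over the support of $\nu_h$. Thus $x_{h-1}\le\pi_1\nu(a)\le x_h$ on the support of $\nu_h$, for $2\le h\le m$. Note that
\begin{itemize}
\item [(1)] $q^{-2t}\le x_1\le\cdots\le x_m\le 1$.
\end{itemize}
For, the flags $(a,b)$ with $\pi_1\nu(a)\le x_1$ have total weight at least $1/m$ and at most $x_1|\mathcal{P}|$ under $\nu$, and $m|\mathcal{P}|\le 20tq^t\le q^{2t}$. $\Box$

\medskip

For $2\le h\le m$, let $\tau_h$ be the restriction of $\nu_h$ to the flags $(a,b)$ with $\pi_2\nu(b)\le\theta/x_{h-1}$. Since $\tau_h\le\nu$, we have $\pi_1\tau_h\le x_h$ and $\pi_2\tau_h\le\theta/x_{h-1}$. We claim that
\begin{itemize}
\item [(2)] $\tau_h$ has mass at least $1/(2m)$.
\end{itemize}
Let $A=\{a:\pi_1\nu(a)\ge x_{h-1}\}$ and $B=\{b:\pi_2\nu(b)>\theta/x_{h-1}\}$. Then $|A||B|\le 1/\theta$. By Lemma~\ref{norm}, the number of flags in $A\times B$ is at most
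$$\frac{1}{\theta q}+\frac{\lambda}{\sqrt\theta}=64m^2\rho q^t+8m\sqrt{\rho}\,q^t\le 72m^2\rho q^t=\frac{1}{2mw}.$$
Since $\nu_h-\tau_h$ is supported on these flags and is bounded by $w$, its mass is at most $1/(2m)$. $\Box$

\medskip

Call $h\in\{2,\ldots,m-1\}$ {\it good} if $x_{h+1}\le qx_{h-1}$. Then
\begin{itemize}
\item [(3)] at least $m/2$ indices are good.
\end{itemize}
By (1), the ratios $x_{h+1}/x_{h-1}$ are at least 1, and their product is $x_mx_{m-1}/(x_1x_2)\le q^{4t}$. So at most $4t$ of them exceed $q$. Hence the number of good indices is at least $m-2-4t\ge 5t=m/2$. $\Box$

\medskip

Choose distinct good indices $h_1,\ldots,h_{m/2}$, and put $\varphi_j=\tau_{h_j}$, $\psi_j=\tau_{h_j+1}$, and $z_j=x_{h_j}$. Then $(i)$ is clear, and $(ii)$ follows from (2). Since $h_j$ is good, $x_{h_j-1}\ge z_j/q$ and $x_{h_j+1}\le qz_j$. These inequalities and the bounds on the marginals of $\tau_h$ give $(iii)$ and $(iv)$.
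\end{proof}

We can now prove the density bound. As in \cite{Br26}, we order the vertices and keep only the arcs that go forward. We use several copies of each flag, but the order within each copy of $\Phi$ is arbitrary.

\begin{lem}\label{flag}
There is a $K_{t+1}$-free graph $H$ with $q\le|V(H)|\le q^{2t}$ which is $(\varepsilon,d)$-dense, where
$$\varepsilon=\left(\frac{2^{24}}{q}\right)^{t-1}\quad\mbox{and}\quad d=\frac{1}{2^{12}q\log q}.$$
\end{lem}

\begin{proof}
Let $L=\lfloor 2\log_2q\rfloor+1$ and $M=4L$. Since $q>2^{24}$, we have $L\le 3\log q$. Fix a linear order on $\Phi$, and let $V(H)=[M]\times\Phi$, ordered lexicographically. So $q\le|V(H)|\le 48q^{2t-1}\log q\le q^{2t}$. We call the sets $\{r\}\times\Phi$ the {\it layers} of $H$. Two vertices $u<v$ are adjacent in $H$ if there is an arc from the flag of $u$ to the flag of $v$. The first claim is from \cite{Br26}, and we repeat its short proof.
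\begin{itemize}
\item [(1)] $H$ is $K_{t+1}$-free.
\end{itemize}
Let $(a_1,b_1),\ldots,(a_k,b_k)$ be the flags of the vertices of a clique, in increasing order of the vertices. For $j\ge 2$, $b_{j-1}$ is orthogonal to $a_1,\ldots,a_{j-1}$ but not to $a_j$. Hence $a_1,\ldots,a_k$ span a space of dimension $k$. This space is orthogonal to $b_k$; so $k\le t$. $\Box$

\medskip

Let $\mu$ be a distribution on $V(H)$ with $\mu\le 1/(\varepsilon M|\Phi|)$, and cut $\mu$ into $M$ parts $\mu_1,\ldots,\mu_M$. For $i\in[M]$, define a distribution $\nu^i$ on $\Phi$ by $\nu^i(\omega)=M\sum_{r\in[M]}\mu_i(r,\omega)$. Then
\begin{itemize}
\item [(2)] $e(\mu)\ge M^{-2}\sum_{i<i'}D(\nu^i,\nu^{i'})$.
\end{itemize}
For, suppose $i<i'$, $\mu_i(u)>0$, $\mu_{i'}(v)>0$, and there is an arc from the flag of $u$ to the flag of $v$. Then $u\le v$ and $u\ne v$; so $uv\in E(H)$. Moreover, the total contribution of this edge to the right side of (2) is $\sum_{i<i'}\mu_i(u)\mu_{i'}(v)\le\mu(u)\mu(v)$. $\Box$

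\begin{itemize}
\item [(3)] There exists $J\subseteq[M]$ with $|J|=M/2$ such that $\nu^i\le w$ for all $i\in J$.
\end{itemize}
Let $r_i$ and $r_i'$ be the indices of the first and last layers meeting the support of $\mu_i$. Since $r_i'\le r_{i+1}$, we have $\sum_i(r_i'-r_i)\le M-1$. So at least $M/2$ of the parts $\mu_i$ meet at most two layers. For each such $i$,
$$\nu^i\le\frac{2}{\varepsilon|\Phi|}\le\frac{2}{2^{24(t-1)}q^t}\le w.$$
The last inequality says that $288000\,t^32^t\le 2^{24(t-1)}$. This holds for $t=2$, and the left side grows by a factor less than 7 when $t$ increases by one. $\Box$

\medskip

For $i\in J$, apply Lemma~\ref{scales} to $\nu^i$ to obtain $\varphi^i_j$, $\psi^i_j$, and $z^i_j$, for $j\in[m/2]$. Since $\rho^{-L}<q^{-2t}$, each $z^i_j$ lies in one of the $L$ intervals $(\rho^{-l},\rho^{1-l}]$, $l\in[L]$. Call two elements $(i,j)$ and $(i',j')$ of $J\times[m/2]$ {\it close} if $z^i_j$ and $z^{i'}_{j'}$ lie in the same interval.
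\begin{itemize}
\item [(4)] If $(i,j)$ and $(i',j')$ are close then $D(\varphi^i_j,\psi^{i'}_{j'})\ge 1/(16m^2q)$.
\end{itemize}
Let $z=z^i_j$ and $z'=z^{i'}_{j'}$; so $z/z'\le\rho$ and $z'/z\le\rho$. Normalize $\varphi^i_j$ and $\psi^{i'}_{j'}$ to distributions $\varphi$ and $\psi$. By $(ii)$ of Lemma~\ref{scales}, this multiplies each of them by at most $2m$. Note that $2m\sqrt{\theta\rho}=1/(4q\lambda)$. So by $(iii)$ and $(iv)$ of Lemma~\ref{scales},
$$\|\pi_1\varphi\|\,\|\pi_2\psi\|\le 2m\sqrt{\frac{\theta z}{z'}}\le\frac{1}{4q\lambda}
\quad\mbox{and}\quad
\|\pi_2\varphi\|\,\|\pi_1\psi\|\le 2mq\sqrt{\frac{\theta z'}{z}}\le\frac{1}{4\lambda}.$$
By $(i)$ of Lemma~\ref{scales}, we also have $\|\varphi\|\,\|\psi\|\le 2mw\le 1/(16q^t)=1/(16q\lambda^2)$. Hence $D(\varphi,\psi)\ge 1/(4q)$ by Lemma~\ref{arcs}. Undoing the normalization loses a factor of at most $4m^2$. $\Box$

\medskip

Let $Z=Mm/4$, the size of $J\times[m/2]$. We claim that
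\begin{itemize}
\item [(5)] there are at least $Z^2/(4L)$ close pairs $(i,j),(i',j')$ with $i<i'$.
\end{itemize}
By the Cauchy--Schwarz inequality, there are at least $Z^2/L$ ordered close pairs, counting those with equal members. At most $Zm/2=Z^2/(2L)$ of them have $i=i'$, and exactly half of the others have $i<i'$. $\Box$

\medskip

By $(i)$ of Lemma~\ref{scales}, $D(\nu^i,\nu^{i'})\ge\sum_{j,j'}D(\varphi^i_j,\psi^{i'}_{j'})$ for all $i,i'\in J$. Therefore, by (2), (4), and (5),
$$e(\mu)\ge\frac{1}{M^2}\cdot\frac{Z^2}{4L}\cdot\frac{1}{16m^2q}=\frac{1}{2^{10}Lq}\ge d.$$
\end{proof}


\section{Proof of Theorem~\ref{main}}

Since $f(n,\alpha)\le n$, by increasing $C$ we may assume that $n$ exceeds a suitable absolute constant.

Let $2\le\alpha<2\log n$, and put
$$\ell=1+\frac{\log n}{\alpha}\quad\mbox{and}\quad y=\left(\frac{n}{\ell}\right)^{1/(2\alpha-1)}.$$
Then $1\le y\le n^{1/3}$ and $n=\ell y^{2\alpha-1}$. By Bertrand's postulate, there is a prime $q$ with $2^{24}y<q\le 2^{25}y$. Let $H$, $\varepsilon$, and $d$ be given by Lemma~\ref{flag} with $t=\alpha$, and let $N=|V(H)|$. Note that
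\begin{itemize}
\item [(1)] $\varepsilon\le y^{1-\alpha}$, \ $1/d\le 2^{42}y\ell$, \ and \ $\log N\le 108\log n$.
\end{itemize}
The first inequality holds because $q>2^{24}y$. Next, $\log q\le 25\log 2+(\log n)/(2\alpha-1)\le 18\ell$, which gives the second. Finally, $\log N\le 2\alpha\log q\le 36(\alpha+\log n)\le 108\log n$. $\Box$

\medskip

By (1),
$$nd\ge\frac{n^{2/3}}{2^{42}(1+\log n)}\ge(108\log n)^4\ge(\log N)^4,$$
as $n$ is large. So Lemma~\ref{sample} applies. Again by (1),
$$\varepsilon n\le ny^{1-\alpha}=\ell y^\alpha\quad\mbox{and}\quad\sqrt{n/d}\le 2^{21}\sqrt{ny\ell}=2^{21}\ell y^\alpha.$$
Hence
$$f(n,\alpha)\le 2^{32}\ell y^\alpha=2^{32}\,n^{\frac{\alpha}{2\alpha-1}}\,\ell^{\frac{\alpha-1}{2\alpha-1}}.$$
Since $\alpha<2\log n$, we have $\ell\le 3(\log n)/\alpha$. This proves the first assertion.

For the second, choose a prime $q$ with $n^{1/5}<q\le 2n^{1/5}$. As $n$ is large, $q\ge 2^{40}$. By Lemmas~\ref{unital} and \ref{unital-dense}, there is a $K_4$-free $(\varepsilon,d)$-dense graph on $N\le q^4$ vertices, with $\varepsilon=2^{26}/q^2$ and $d=1/(512q)$. Then $nd\ge n^{4/5}/2^{10}\ge(\log N)^4$. Moreover, $\varepsilon n\le 2^{26}n^{3/5}$ and $\sqrt{n/d}\le 2^5n^{3/5}$. So Lemma~\ref{sample} gives $f(n,3)\le 2^{37}n^{3/5}$. \qed


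\end{document}
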